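\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Sd}{\mathsf{S}^\bullet}
\newcommand{\Hd}{H^\bullet}
\newcommand{\Mt}{\widetilde{\mathbb{M}}}
\newcommand{\cA}{\mathscr{A}}
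\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\tO}{\widehat{\mathscr{O}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}

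\begin{document}

\title{Nekrasov's formula and the cohomology of the symmetrized virtual structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Aims \& results}

\subsection{The groups behind Nekrasov's formula}

\subsubsection{}
This paper is about the cohomology groups whose alternating sum is computed by Nekrasov's formula. Let $X$ be a nonsingular quasiprojective complex threefold, and fix line bundles with $\cL_4\otimes\cL_5=\cK_X$. The formula, conjectured in \cite{Nek} and proven by Okounkov in \cite[Section 3]{Ok}, is
\begin{equation}\label{Nek}
\sum_{n\ge0} z^n\,\chi\big(\Hilb(X,n),\tO^\vir\big)=
\Sd\,\chi\left(X,\frac{z\cL_4\,(T_X+\cK_X-T_X^\vee-\cK_X^{-1})}{(1-z\cL_4)(1-z\cL_5^{-1})}\right).
\end{equation}
Here $\tO^\vir$ is the symmetrized virtual structure sheaf of \cite{NO}, with the sign $(-1)^n$ included, and $\Sd$ is the symmetric algebra. If $X$ is not proper, both sides are defined by equivariant localization.

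\subsubsection{}
The class $\tO^\vir$ is represented by a complex $\bbO_n$, which is a shifted line bundle on the derived Hilbert scheme. For symmetric powers of a curve, Okounkov finds all cohomology groups of the analogous complex and asks how far the other formulas of his lectures lift to the derived category \cite[Section 5.1]{Ok}.

For \eqref{Nek} there is a natural candidate. Consider the graded vector bundles
\begin{equation}\label{defG}
\cB=\cK_X[2]\oplus T_X^\vee[1]\oplus T_X\oplus\cK_X^{-1}[-1]\,,\qquad
\cG_n=\cB\otimes\bigoplus_{b=0}^{n-1}\cL_4^{\,n-b}\cL_5^{-b}[-2b]\,.
\end{equation}
The class of $\sum z^n\cG_n$ is the fraction in \eqref{Nek}. So the statement one would like to have is an isomorphism of graded vector spaces
\begin{equation}\label{lift}
\bigoplus_{n\ge0}z^n\,\Hd(\bbO_n)\;\cong\;\Sd\bigoplus_{n\ge1}z^n\,\Hd(X,\cG_n)\,.
\end{equation}

\subsection{Three answers}

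\subsubsection{}
In Theorem \ref{t_C3}, we prove \eqref{lift} for $X=\C^3$. It comes from an isomorphism in the equivariant derived category, and it extends to Quot schemes of every rank $r$. In particular, the framing group $GL(r)$ acts trivially on each cohomology group.

\subsubsection{}
In Theorem \ref{t_X}, we treat an arbitrary $X$. We determine, up to a canonical filtration, every higher direct image of $\bbO_n$ under the Hilbert--Chow map. This gives a spectral sequence from the right side of \eqref{lift} to the left side. It degenerates, and \eqref{lift} holds for all $n$, for every affine threefold and for every projective threefold with $\cL_4$ sufficiently ample. See Corollary \ref{c_X}.

\subsubsection{}
In Theorem \ref{t_no}, we show that \eqref{lift} is false in general. It fails for two points on $(\bP^1)^3$ with $\cL_4=\cL_5$. Thus the spectral sequence cannot be replaced by an isomorphism. We do not determine its differentials in general. In particular, we do not know whether it degenerates for all Calabi--Yau threefolds.

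\subsection{Known vs.\ new}

\subsubsection{}
Formula \eqref{Nek} has been extended to higher rank by Fasola, Monavari, and Ricolfi \cite{FMR} and by Arbesfeld and Kononov, to the orbifolds $[\C^2/\mu_r]\times\C$ by Thimm \cite{Th}, and to $\C^4$ by Kool and Rennemo \cite{KR}. These are identities between Euler characteristics.

The closest work on cohomology groups is the recent preprint of Cao \cite{Cao}. It concerns a $\mathbb{Z}/2$-graded complex on the stack of $0$-dimensional sheaves on $\C^4$. Cao filters its cohomology by supports, as we do in Section \ref{s_X}, proves a PBW theorem in terms of the subsheaf supported on the small diagonal, and computes the character of that subsheaf. Here we work with Hilbert schemes of arbitrary threefolds, and we identify the sheaves on the small diagonal themselves.

\subsubsection{}
Section \ref{s_C3} rests on a theorem of Meinhardt and Reineke \cite{MR}. Davison and Meinhardt \cite{DM} apply the vanishing cycle functor to that theorem, and Davison \cite{Dav} computes the outcome for $\C^3$. We follow their plan with a coherent functor in place of vanishing cycles. This functor is familiar from generic vanishing theory \cite{PS}. For Hilbert schemes of surfaces, Hodge modules were used to compute coherent cohomology by Fu \cite{Fu}.

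We use formula \eqref{Nek} only for $\C^3$. The higher rank formula, and \eqref{Nek} for projective threefolds, then follow by taking Euler characteristics.

\section{Tools}

\subsection{Symmetric algebras of sheaves}

\subsubsection{}
Graded objects are viewed as complexes with zero differential, and permutations act on their tensor products with the usual signs.

A partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, of length $\ell(\lambda)=k$, defines a finite map
$$
\nu_\lambda:X^k\to S^nX\,,\qquad (p_1,\dots,p_k)\mapsto\textstyle\sum\lambda_ip_i\,.
$$
We write $\Delta=\nu_{(n)}$ for the embedding of the small diagonal. Given graded vector bundles $\cF_1,\cF_2,\dots$ on $X$, we set
$$
\cF_\lambda=\Big(\nu_{\lambda*}\big(\cF_{\lambda_1}\boxtimes\dots\boxtimes\cF_{\lambda_k}\big)\Big)^{\Aut\lambda}\,,
$$
where $\Aut\lambda$ permutes equal parts. By the K\"unneth formula,
\begin{equation}\label{Kunneth}
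\bigoplus_\lambda z^{|\lambda|}\Hd(\cF_\lambda)=\Sd\bigoplus_{n\ge1}z^n\Hd(X,\cF_n)\,.
\end{equation}

\subsubsection{}
Let $j_k$ be the inclusion into $S^nX$ of the open set of cycles with at least $k$ distinct points. If $\ell(\lambda)=k$, the preimage under $\nu_\lambda$ of the complement of this set has codimension $3$ in the nonsingular variety $X^k$, or is empty. Therefore
\begin{equation}\label{depth}
\cF_\lambda=j_{k*}j_k^*\cF_\lambda\,,\qquad R^1j_{k*}\,j_k^*\cF_\lambda=0\,.
\end{equation}

\subsection{Koszul complexes of Hodge modules}

\subsubsection{}
Our Hodge modules are pure and polarizable, and live on nonsingular quasiprojective varieties. We use the underlying filtered \emph{right} $D$-modules. A \emph{pure complex} is a finite sum $\bigoplus M^i[-i]$ in which $M^i$ is a Hodge module of weight $i$. We need the following results of Saito \cite{Sa1,Sa2}.

\begin{itemize}
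\item[(H1)] Hodge modules of a given weight form a semisimple category. Hence a pure complex is determined by its class in the Grothendieck group of mixed Hodge modules.
\item[(H2)] If $f$ is proper on the support of a pure complex $M$, then the filtered direct image $f_+M$ is strict and is isomorphic to the pure complex $\bigoplus\cH^i(f_+M)[-i]$. If $f$ is finite on the support, then $f_+$ takes modules to modules. See \cite[Th\'eor\`eme 5.3.1]{Sa1} and \cite[Section 4.5]{Sa2}.
\item[(H3)] For a Hodge module $M\ne0$ on $Y$, the sheaf $\gr^FM$ on $T^*Y$ is Cohen--Macaulay of dimension $\dim Y$, see \cite[Lemme 5.1.13]{Sa1}.
\item[(H4)] External products of pure complexes are pure. Permutations of the factors act on them compatibly with the natural action on the underlying $D$-modules \cite{MSS}.
\end{itemize}

\subsubsection{}
Let a connected reductive group $G$ act on $Y$, let $\kappa$ be a character of $G$, and let $\phi$ be a function on $Y$ of weight $\kappa^{-1}$. All $D$-modules below are $G$-equivariant with invariant filtrations. Since $G$ is connected, any $D$-module homomorphism between them is equivariant.

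For such $M$, we put $\gr M=\bigoplus_p\kappa^{-p}\gr^F_pM$. This is a module over $\Sd(\kappa^{-1}T_Y)$. So is $\cO_Y$, if a vector field $\theta$ acts by the function $\theta(\phi)$. We define
$$
\sK(M,\phi)=\gr M\otimes^{L}_{\Sd(\kappa^{-1}T_Y)}\cO_Y\,.
$$
This is the derived restriction of $\gr M$ to the graph of $d\phi$.

The constant sheaf $\Q_Y$ corresponds to $\cK_Y[-\dim Y]$ with the filtration jumping at $-\dim Y$. Hence
\begin{equation}\label{KQ}
\sK(\Q_Y,\phi)=\Big[\cO_Y\xrightarrow{d\phi\wedge}\kappa\,\Omega^1_Y\xrightarrow{d\phi\wedge}\kappa^2\,\Omega^2_Y\to\cdots\Big]\,,
\end{equation}
with $\cO_Y$ in degree $0$. The functor $\sK$ turns the twist by $\Q(-1)[-2]$ into the twist by $\kappa[-2]$. We denote both twists by $\bL$.

\begin{Lemma}\label{l_K}
\textup{(a)} Let $f:Y\to A$ be an equivariant map to a nonsingular affine variety, proper on the support of a pure complex $M$. Then
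$$
Rf_*\,\sK(M,\phi\circ f)\cong\bigoplus_i\sK(\cH^i(f_+M),\phi)[-i]
$$
in the equivariant derived category $D^b_G(A)$ of coherent sheaves. If $f$ is finite on the support of $M$, the isomorphism is canonical.

\textup{(b)} We have $\sK(M_1\boxtimes M_2,\phi_1+\phi_2)=\sK(M_1,\phi_1)\boxtimes\sK(M_2,\phi_2)$, compatibly with permutations.

\textup{(c)} If $M$ is a Hodge module and $\sK(M,\phi)$ has finite support, then $\sK(M,\phi)$ is concentrated in degree $0$.
\end{Lemma}

\begin{proof}
The associated graded of $f_+M=Rf_*(M\otimes^L_{D_Y}f^*D_A)$ is
$$
\gr f_+M=Rf_*\Big(\gr M\otimes^L_{\Sd(\kappa^{-1}T_Y)}f^*\Sd(\kappa^{-1}T_A)\Big)\,,
$$
see \cite{Lau}. By the projection formula, its restriction to the graph of $d\phi$ is $Rf_*\sK(M,\phi\circ f)$. By (H2), its cohomology sheaves are $\gr\cH^i(f_+M)$, and there are morphisms $\gr\cH^i(f_+M)[-i]\to\gr f_+M$ inducing the identity on $\cH^i$. Since $T^*A$ is affine and $G$ is reductive, equivariant morphisms in the derived category are the invariant ones. So we may average these morphisms over $G$, and this proves (a). In the finite case, each module $M^i$ has just one direct image and no choice is needed.

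Part (b) is immediate from the definition. In (c), the $\dim Y$ local equations of the graph cut the support of $\gr M$ in a finite set. By (H3), they form a regular sequence on $\gr M$.
\end{proof}

\section{Points in $\C^3$}\label{s_C3}

\subsection{Nekrasov's formula in the derived category}

\subsubsection{}
In this section $X=\C^3$, $G=GL(3)\times GL(r)$, and $\kappa=\det\C^3$, so that $\cK_X=\kappa^{-1}$. Let $\Mt_{r,n}$ be the space of triples $\sX_1,\sX_2,\sX_3\in\End\C^n$, together with $r$ vectors that generate $\C^n$ under the $\sX_i$, modulo $GL(n)$. It is nonsingular of dimension $2n^2+rn$ and has a tautological bundle $\cV$ of rank $n$. The critical locus of
$$
\phi=\tr\sX_1[\sX_2,\sX_3]
$$
is the Quot scheme of length $n$ quotients of $\cO_X^{\oplus r}$, see \cite{FMR}. We define
$$
\bbO_{r,n}=\bL^{-n^2}\,\sK\big(\Q_{\Mt_{r,n}},\phi\big)\,.
$$
By \eqref{KQ}, this is the complex that defines $\tO^\vir$ in \cite[Sections 3.2 and 5.3]{Ok} and \cite{FMR}, up to a shift and a character.

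For $r=1$ we have $\det T_{\Mt}=\kappa^{n^2}\det\cV$, and therefore
\begin{equation}\label{O1n}
\bbO_{1,n}=\big(\Lambda^{-\bullet}T_{\Mt},\,\iota_{d\phi}\big)\otimes\kappa^n\det\cV^{-1}[-n]\,.
\end{equation}
This represents $\tO^\vir$ for $\cL_4=\cO$ and $\cL_5=\kappa^{-1}$. Other choices of $\cL_4$ only rescale $z$.

\subsubsection{}
Forgetting the vectors gives a projective map
$$
\pi:\Mt_{r,n}\to\cM_n=(\End\C^n)^3/\!\!/GL(n)\,,\qquad\dim\cM_n=2n^2+1\,.
$$
It sends the Quot scheme to the closed subvariety $S^n\C^3\subset\cM_n$.

Fix $n$. Let $A$ be the vector space with one coordinate for each nonempty cyclic word in three letters, up to some large length. Traces of words give equivariant closed embeddings $\cM_m\subset A$ for all $m\le n$. The direct sum of representations is a finite map, and it is the restriction of the addition in $A$. The function $\phi$ is the restriction of a linear function on $A$, which we also call $\phi$.

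\subsubsection{}
The higher rank version of \eqref{defG} is
$$
\cG_{r,n}=\cB\otimes\big(1\oplus\bL\oplus\dots\oplus\bL^{rn-1}\big)\,.
$$
Note that $\cB=\bL^{-1}\sK(\Q_{\C^3},0)$.

\begin{Theorem}\label{t_C3}
For all $r,n\ge1$ there is an isomorphism
$$
R\pi_*\,\bbO_{r,n}\cong\bigoplus_{|\lambda|=n}\cG_{r,\lambda}
$$
in $D^b_G(A)$, where the right side has zero differential. Consequently,
$$
\bigoplus_{n\ge0}z^n\Hd(\bbO_{r,n})\cong\Sd\bigoplus_{n\ge1}z^n\,\Gamma(\C^3,\cG_{r,n})
$$
as graded $G$-modules.
\end{Theorem}

In particular, $GL(r)$ acts trivially on $H^i(\bbO_{r,n})$, and this group vanishes unless $-2n\le i<2rn$.

\subsection{Proof of Theorem \ref{t_C3}}

\subsubsection{}
Let $\sI_m$ be the intersection complex of $\cM_m$, normalized to restrict to $\Q$ on the nonsingular locus. It is a pure complex. Meinhardt and Reineke prove the identity
\begin{equation}\label{MR}
\sum_{m\ge0}z^m\,\bL^{-m^2}\big[\pi_*\Q_{\Mt_{r,m}}\big]=\Sd\sum_{m\ge1}z^m\,\bL^{-m^2}(1+\bL+\dots+\bL^{rm-1})\,[\sI_m]
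\end{equation}
in the Grothendieck group of mixed Hodge modules on $\bigsqcup\cM_m$. The product in $\Sd$ is the external product followed by the direct sum map. This is \cite[Theorem 1.1 and Proposition 6.4]{MR} for the quiver with one vertex and three loops. The half-integer powers of $\bL$ that appear there cancel for this quiver.

Both sides of \eqref{MR} are classes of pure complexes. By (H1) these complexes are isomorphic, and the isomorphism is equivariant because $G$ is connected. We now apply $\sK(\,\cdot\,,\phi)$. Since $\phi$ is linear on $A$, parts (a) and (b) of Lemma \ref{l_K} give the following.

\begin{Proposition}\label{p_dec}
Let $\cP_m=\bL^{-m^2}\sK(\sI_m,\phi)$. Up to order $z^n$, we have
$$
\bigoplus_{m\ge0}z^m\,R\pi_*\bbO_{r,m}\cong\Sd\bigoplus_{m\ge1}z^m\,\cP_m\otimes\big(1\oplus\dots\oplus\bL^{rm-1}\big)
$$
in $D^b_G(A)$, where $\Sd$ refers to convolution on the vector space $A$.
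\end{Proposition}

It remains to prove
\begin{equation}\label{PB}
\cP_n\cong\Delta_*\cB\,.
\end{equation}
This statement does not involve $r$, so we take $r=1$. It is clear for $n=1$, and we assume it for all $m<n$.

\subsubsection{}
We first find the support of $\cP_n$. The factorization argument below is the one from \cite[Section 5.3]{Ok}.

\begin{Lemma}\label{l_supp}
The complex $\cP_n$ is supported on the small diagonal of $S^n\C^3$.
\end{Lemma}

\begin{proof}
Let $\cR_m$ be the sum of the cohomology sheaves of $R\pi_*\bbO_{1,m}$, and let $\cS_m=\bigoplus_{|\lambda|=m}\cG_{1,\lambda}$. By induction, $\cR_m\cong\cS_m$ for $m<n$. Away from the small diagonal, $\cR_n$ is the direct sum of $\cS_n$ and $n$ shifted copies of the cohomology of $\cP_n$. By Nakayama's lemma, it suffices to show that $\cR_n$ and $\cS_n$ have fibers of the same dimension at every point $x\in S^n\C^3$ off the small diagonal.

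After permuting coordinates, we may assume that $\sX_1$ has at least two eigenvalues at $x$. Then $x$ is in the image of an \'etale map $A'\to A$, where $A'$ parametrizes factorizations of the characteristic polynomial of $\sX_1$ into coprime monic factors of some degrees $n',n''>0$. Addition lifts to a map $\sigma:(A\times A)^\circ\to A'$. Here the circle denotes the locus where the two characteristic polynomials, of degrees $n'$ and $n''$, are coprime.

A factorization divides the points of a cycle $\sum\lambda_ip_i$ into two groups. So the pullback of $\cS_n$ to $A'$ is $\sigma_*(\cS_{n'}\boxtimes\cS_{n''})$. It is enough to prove the same for $\cR_n$.

Over $A'$ we have $\cV=\cV'\oplus\cV''$, with $\sX_1$ block diagonal. The locus where both diagonal blocks are generated by their vectors is open and contains the critical locus. It is the total space of a vector bundle over $B=(\Mt_{1,n'}\times\Mt_{1,n''})^\circ$, with fibers formed by the off-diagonal blocks of $\sX_2$ and $\sX_3$. On this total space,
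$$
\phi=\phi'+\phi''+q\,,
$$
where $q$ is a quadratic form on the fibers. It is nondegenerate, because the blocks of $\sX_1$ have disjoint spectra. The vertical derivatives of $\phi$ thus form a regular sequence that cuts out $B$. Hence restriction to $B$ is a quasi-isomorphism from the Koszul complex of $d\phi$ to that of $d\phi'+d\phi''$. By \eqref{O1n}, it identifies $\bbO_{1,n}$ with $\bbO_{1,n'}\boxtimes\bbO_{1,n''}$. Pushing forward to $A'$ completes the proof.
\end{proof}

\subsubsection{}
We have $\cM_n=\C^3\times\cM_n^0$, where $\cM^0_n$ is the locus of traceless matrices. The action of $\C^3$ by scalar shifts of $n\times n$ matrices extends to a map $\mu:\C^3\times A\to A$ with $\phi(\mu(c,a))=\phi(a)$. Lemma \ref{l_K} gives
$$
\cP_n=R\mu_*(\cB\boxtimes\cQ_n)\,,\qquad\cQ_n=\sK\big(\bL^{1-n^2}\sI_n^0,\phi\big)\,,
$$
where $\sI^0_n$ is the intersection complex of $\cM_n^0$.

Since $\dim\cM_n^0=2n^2-2$, the complex $\bL^{1-n^2}\sI_n^0$ is a Hodge module placed in degree $0$. By Lemma \ref{l_supp}, $\cQ_n$ is supported at the origin. By Lemma \ref{l_K}(c), it is therefore a \emph{sheaf} of finite length. No cancellation can occur in its Euler characteristic.

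\subsubsection{}
Take equivariant Euler characteristics in Proposition \ref{p_dec}, and compare the coefficient of $z^n$ with \eqref{Nek} for $\C^3$. The terms involving only $\cP_m$ with $m<n$ agree by induction. What is left is
$$
(1+\dots+\kappa^{n-1})\,\chi(\cB)\,\chi(\cQ_n)=(1+\dots+\kappa^{n-1})\,\chi(\cB)\,.
$$
Since $\chi(\cB)\ne0$, the character of $\cQ_n$ is $1$. Thus $\cQ_n$ is the structure sheaf of the origin with the trivial action. This proves \eqref{PB} and Theorem \ref{t_C3}.

\section{Points in a general threefold}\label{s_X}

\subsection{The derived Hilbert scheme}

\subsubsection{}
For a general $X$, we use the derived moduli space $\bH_n(X)$ of ideal sheaves in place of a critical locus. Its points over a connective commutative dg algebra $R$ are perfect complexes $\bbI$ on $X\times\Spec R$ with a trivialization of $\det\bbI$. We require that, over $H^0(R)$, the complex $\bbI$ be isomorphic to the ideal of a subscheme which is finite and flat of degree $n$.

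Away from this subscheme $\bbI$ is a line bundle, so it is identified with $\det\bbI=\cO$. Hence $\bH_n(X)$ is open in $\bH_n(\overline X)$ for a nonsingular compactification $\overline X$. The latter is open in the fiber of the determinant map on the derived stack of perfect complexes \cite{TV,STV}. It follows that $\bH_n(X)$ is a quasi-smooth derived scheme with tangent complex
\begin{equation}\label{tangent}
Rp_*R\cHom(\bbI,\bbI)_0[1]\,.
\end{equation}
Here $p$ is the projection along $X$ and the subscript denotes the traceless part. The truncation of $\bH_n(X)$ is $\Hilb(X,n)$, see \cite[Section 2]{PT}. The class of its structure sheaf is $\cO^\vir$.

\subsubsection{}
We now write $\pi:\Hilb(X,n)\to S^nX$ for the Hilbert--Chow map. A derived scheme has the same \'etale site as its truncation. So we can pull back $\bH_n(X)$ along any \'etale map to $S^nX$.

\begin{Lemma}\label{l_local}
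Let $f:U\to X$ be \'etale, and let $(S^nU)^\circ$ be the set of cycles on whose support $f$ is injective. The part of $\bH_n(U)$ over $(S^nU)^\circ$ is canonically the pullback of $\bH_n(X)$ along the \'etale map $(S^nU)^\circ\to S^nX$, compatibly with compositions. Also,
$$
\bH_n(X'\sqcup X'')=\bigsqcup_{n'+n''=n}\bH_{n'}(X')\times\bH_{n''}(X'')\,.
$$
\end{Lemma}

\begin{proof}
The second claim is clear, and the first is standard for the truncations. Let $\bH'$ be the pullback of $\bH_n(X)$. On $U\times\bH'$, the complex $f^*\bbI$ is trivialized away from $f^{-1}f(\fZ)=\fZ\sqcup\fZ'$, where $\fZ$ is the universal subscheme of $U$. Glue $f^*\bbI$ on the complement of $\fZ'$ to $\cO$ on the complement of $\fZ$. This gives a map $\bH'\to\bH_n(U)$ which is the required open embedding on truncations. It is an isomorphism on the tangent complexes \eqref{tangent}, because $R\cHom(\bbI,\bbI)_0$ is supported on the subscheme. Hence it is an open embedding.
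\end{proof}

The lemma and its proof apply equally to smooth families of threefolds over a nonsingular base.

\subsubsection{}\label{s_ADHM}
Next we compare $\bH_n(\C^3)$ with the derived critical locus of $\phi$ on $\Mt=\Mt_{1,n}$. On the level of obstruction theories, this comparison was made by Ricolfi and Savvas \cite{RS}. We will need an explicit universal complex.

Resolve $T_{\Mt}$ by the Atiyah sequence of $\cV$,
\begin{equation}\label{Atiyah}
0\to\End\cV\to(\End\cV\otimes\C^3)\oplus\cV\to T_{\Mt}\to0\,.
\end{equation}
The Koszul algebra of $d\phi$ is then replaced by a free graded commutative $\cO_{\Mt}$-algebra $\cA$. Its generators are the entries of matrices $\sY_1,\sY_2,\sY_3$ and a covector $w$ in degree $-1$, and of a matrix $\sU$ in degree $-2$. The differential is
\begin{equation}\label{diff}
d\sY_i=-[\sX_j,\sX_k]\,,\qquad dw=0\,,\qquad d\sU=\textstyle\sum_i[\sX_i,\sY_i]\pm vw\,,
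\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $v$ is the cyclic vector.

Let $\Lambda$ be the exterior algebra on $\psi_1,\psi_2,\psi_3$ of degree $1$. Consider the module
$$
\bbI=\big(\cO\oplus\cV\otimes\Lambda[2]\big)\otimes\cA[x_1,x_2,x_3]\,.
$$
It has three operators of degree $1$. The first acts on $\cV\otimes\Lambda$ by
$$
\bbX=\sum_i\sX_i\psi_i+\sum_{\text{cyclic}}\sY_i\psi_j\psi_k+\sU\psi_1\psi_2\psi_3\,.
$$
The second, $\bv$, sends $1\in\cO$ to $v\,\psi_1\psi_2\psi_3$. The third, $\bw:\cV\otimes\Lambda\to\cO$, sets all $\psi_i=0$ and applies $w$. They satisfy $\psi_i\bv=\bw\psi_i=\bw\bv=0$. With a suitable choice of the sign of $w$, the equations \eqref{diff} become $d\bbX+\bbX^2+\bv\bw=0$. Therefore
\begin{equation}\label{D}
D=d+\bbX-\textstyle\sum_ix_i\psi_i+\bv+\bw
\end{equation}
is a differential on $\bbI$.

\begin{Proposition}\label{p_crit}
The complex $(\bbI,D)$ defines a $GL(3)$-equivariant equivalence between the derived critical locus of $\phi$ and $\bH_n(\C^3)$.
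\end{Proposition}

\begin{proof}
The complex $\bbI$ is an iterated extension of $\cO$ and shifts of the bundles $\cV\otimes\Lambda^k$. So it is perfect and its determinant is trivial. On the truncation, $\cV\otimes\Lambda[3]$ becomes the Koszul resolution $K$ of $\cO_\fZ$, and $\bbI$ becomes the complex $\cO\to K$, that is, the ideal of $\fZ$. We obtain a map to $\bH_n(\C^3)$ that is an isomorphism on truncations.

At a closed point with $\cV=V$, the tangent complex of the source is $\mathfrak t[1]$, where
$$
\mathfrak t=(\End V\otimes\Lambda)\oplus V[-1]\oplus V^\vee[-2]\,.
$$
The derivative of our map is the evident inclusion $\mathfrak t\to\End(\bbI)$, taken modulo scalars. The three summands of $\mathfrak t$ map quasi-isomorphically to the three blocks $\End(K)$, $\Hom(\cO,K)[-1]$, and $\Hom(K,\cO)[1]$. This is the usual computation of $\mathrm{Ext}$ groups by the Koszul resolution. The remaining block $\End(\cO)$ is accounted for by the scalars. So the derivative is a quasi-isomorphism onto \eqref{tangent}.
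\end{proof}

\subsection{The square root}

\subsubsection{}
For a line bundle $\cL$ on $X$, let $\cL_{(n)}$ denote the descent of $\cL^{\boxtimes n}$ to $S^nX$, and also its pullback to $\Hilb(X,n)$. The latter is the norm of $\cL$ along the finite flat map $p:\fZ\to\Hilb(X,n)$. Let $\cV=p_*\cO_\fZ$. For any perfect complex $E$ on $\fZ$ there is an isomorphism
\begin{equation}\label{norm}
\det p_*E\cong\Nm(\det E)\otimes(\det\cV)^{\rk E}\,,
\end{equation}
canonical up to sign, see \cite[Section 7]{Del}.

On $\Hilb(X,n)$, the complex \eqref{tangent} is filtered with pieces
$$
\cV\,,\qquad p_*(\cK_X|_\fZ)^\vee[-1]\,,\qquad p_*\big(\cO_\fZ^\vee\otimes^L\cO_\fZ\big)[1]\,.
$$
The complex $\cO_\fZ^\vee$ has rank $0$ and trivialized determinant. So \eqref{norm} gives
\begin{equation}\label{Kvir}
\cK_\vir\big|_{\Hilb}\cong\det\cV^{-2}\otimes(\cK_X^{-1})_{(n)}\,,
\end{equation}
where $\cK_\vir$ is the determinant of the cotangent complex of $\bH_n(X)$. This construction takes place near $\fZ$. Up to sign, it is compatible with both statements of Lemma \ref{l_local}.

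\subsubsection{}
The definition of $\tO^\vir$ also involves the line bundle
$$
\cD=\det Rp_*\big((\cO-\bbI)\otimes(\cL_4-\cL_5)\big)
$$
on $\bH_n(X)$. If $X$ is not proper, we compute it on any nonsingular compactification, with any extensions of $\cL_4$ and $\cL_5$. Its restriction to $\Hilb(X,n)$ is $(\cL_4\cL_5^{-1})_{(n)}$.

We need only one property of $\cD$. Let $s$ be a rational section of $\cL_4\cL_5^{-1}$ that is regular and invertible on an open set $U$. Then $s$ expresses $\cL_4-\cL_5$ as a difference of two sheaves supported outside $U$. Over $\bH_n(U)$, we have $\bbI=\cO$ near the support of these sheaves. Hence the generator $\Nm(s)$ of $(\cL_4\cL_5^{-1})_{(n)}$ extends to a trivialization of $\cD$ over $\bH_n(U)$.

\subsubsection{}
By \eqref{Kvir}, the bundle $\det\cV^{-1}\otimes(\cL_5^{-1})_{(n)}$ is a square root of $\cK_\vir\otimes\cD$ on the truncation. Square roots form a $\mu_2$-gerbe, which is \'etale. So this square root extends uniquely to a square root $\cN$ on $\bH_n(X)$. We define
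$$
\bbO_n=\cN[-n]\,.
$$
We view it as a complex of sheaves of vector spaces on the \'etale site of $\Hilb(X,n)$. Its cohomology sheaves are coherent, and their alternating sum is $\tO^\vir$.

\begin{Lemma}\label{l_N}
\textup{(a)} In the setting of Lemma \ref{l_local}, choose $\cL_4,\cL_5,\cD$ independently for $U$ and for $X$. \'Etale locally on $(S^nU)^\circ$, the two bundles $\cN$ are isomorphic. On the truncation, the isomorphism may be taken to be the identity of $\det\cV^{-1}$ times an isomorphism of line bundles on $S^nU$. The same holds for $\cN$ and $\cN'\boxtimes\cN''$ in the case of a disjoint union.

\textup{(b)} For $X=\C^3$, $\cL_4=\cO$, and $\cD=\kappa^n$, we have $\bbO_n\cong\bbO_{1,n}$ equivariantly.
\end{Lemma}

\begin{proof}
The local trivializations of the two bundles $\cD$ identify the squares of the two bundles $\cN$. On the truncation, this identification is the identity of $\det\cV^{-2}$ times an isomorphism $\alpha$ of line bundles on $S^nU$. \'Etale locally $\alpha$ has a square root, and (a) follows from the uniqueness of $\cN$.

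On the derived critical locus, the presentation of the cotangent complex shows that $\kappa^n\det\cV^{-1}$ is an equivariant square root of $\cK_\vir\otimes\cD$. On the truncation, its squaring map differs from that of $\cN$ by an invariant unit. Every orbit closure meets the proper connected scheme $\pi^{-1}(0)$, so this unit is a constant plus a nilpotent. It thus has an invariant square root. Now (b) follows from \eqref{O1n}.
\end{proof}

\subsection{Direct images of $\bbO_n$}

\subsubsection{}
Consider the graded sheaf of vector spaces
$$
\cR=\bigoplus_iR^i\pi_*\bbO_n[-i]
$$
on the \'etale site of $S^nX$.

\begin{Theorem}\label{t_X}
For every nonsingular quasiprojective threefold $X$ and every $n$, the sheaf $\cR$ has a canonical finite filtration with associated graded
$$
\bigoplus_{|\lambda|=n}\cG_\lambda\,.
$$
This identification commutes with the automorphisms of $(X,\cL_4,\cL_5,\cD)$.
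\end{Theorem}

\begin{Corollary}\label{c_X}
\textup{(a)} There is a spectral sequence whose first page is the right side of \eqref{lift} and which converges to the left side.

\textup{(b)} If $X$ is affine, then \eqref{lift} holds.

\textup{(c)} If $X$ is projective and $\cL$ is ample, then there is $m_0$, independent of $n$, such that \eqref{lift} holds for $\cL_4=\cL^m$ with $m\ge m_0$.
\end{Corollary}

\begin{proof}
Refine the filtration of $R\pi_*\bbO_n$ by its truncations using Theorem \ref{t_X}. By \eqref{Kunneth}, this gives (a).

Suppose that the vector bundles that make up the $\cG_n$ have no higher cohomology. Then the same is true of the graded pieces of the $\cG_\lambda$, and hence of the sheaves $R^i\pi_*\bbO_n$. Thus $H^i(\bbO_n)=H^0(R^i\pi_*\bbO_n)$, taking sections is exact on the filtration, and \eqref{lift} follows. This proves (b).

For (c), Fujita's theorem \cite[Theorem 1.4.35]{Laz} gives $m_1$ such that the summands of $\cB\otimes\cL^{m_1}$ have no higher cohomology after any nef twist. Take $m\ge m_1$ so large that $\cL_5^{-1}=\cL^m\cK_X^{-1}$ is nef. Since $n-b\ge1$ in \eqref{defG}, the required vanishing holds for all $n$.
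\end{proof}

\subsection{Proof of Theorem \ref{t_X}}

\subsubsection{}
We have not given $\cR$ the structure of a coherent sheaf. The coherent structure on the graded pieces will come from the spectral sequence
\begin{equation}\label{ss}
E_2^{a,b}=R^a\pi_*\cH^b(\bbO_n)\;\Rightarrow\;R^{a+b}\pi_*\bbO_n\,.
\end{equation}
Its second page is coherent and has the form $E_2^\circ\otimes(\cL_5^{-1})_{(n)}$. Here $E_2^\circ$ is built from the cohomology sheaves of $\cO_{\bH_n(X)}$ and the graded line bundle $\det\cV^{-1}[-n]$. We call a construction \emph{natural} if it depends only on $X$ and is compatible with the \'etale identifications of Lemma \ref{l_local}. For example, $E_2^\circ$ is natural.

Any finite subset of $X$ has a neighborhood with an \'etale map to $\C^3$ that is injective on this subset. By Lemmas \ref{l_local} and \ref{l_N}, the spectral sequence \eqref{ss} and its limit are therefore \'etale locally isomorphic to those for $\C^3$. On the second page the isomorphism is the natural one, up to a unit on $S^nX$. We call these isomorphisms \emph{charts}. For $\C^3$, \eqref{ss} is a spectral sequence of coherent sheaves on $A$, and its limit is $\bigoplus\cG_\lambda$ by Theorem \ref{t_C3}.

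\subsubsection{}
Let $F_k\subset\cR$ be the subsheaf of sections supported on cycles with at most $k$ distinct points. By \eqref{depth}, in a chart it is the sum of the $\cG_\lambda$ with $\ell(\lambda)\le k$. Hence, again by \eqref{depth},
\begin{equation}\label{Fk}
F_k/F_{k-1}=j_{k*}j_k^*F_k=\bigoplus_{\ell(\lambda)=k}j_{k*}\cR_\lambda\,.
\end{equation}
Here $\cR_\lambda\subset j_k^*\cR$ is the subsheaf of sections supported on cycles of type $\lambda$.

The spectral sequence \eqref{ss} induces a filtration on $\cR_\lambda$, whose associated graded is a subquotient of $j_k^*E_2$. In a chart, this subquotient is coherent. Since multiplication by units preserves coherent subsheaves, Lemma \ref{l_N}(a) shows that
\begin{equation}\label{grR}
\gr\cR_\lambda=\cE_\lambda\otimes(\cL_5^{-1})_{(n)}
\end{equation}
for a natural coherent subquotient $\cE_\lambda$ of $j_k^*E_2^\circ$.

\subsubsection{}
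We begin with $\lambda=(n)$. Note that $\cG_n\otimes\cL_5^n=\cB\otimes\bigoplus_b\cK_X^{n-b}[-2b]$ is a tensor bundle. That is, it is associated to the frame bundle of $X$ and a graded $GL(3)$-module.

\begin{Lemma}\label{l_natural}
The sheaf $\cE_{(n)}$ is a vector bundle on the small diagonal $X$. It has a natural filtration with associated graded $\cG_n\otimes\cL_5^n$.
\end{Lemma}

\begin{proof}
For $\C^3$, the sheaf $\cE_{(n)}$ is the associated graded of $\cG_n\otimes\cL_5^n$ for a $GL(3)$-invariant filtration by coherent subsheaves. Being natural, it is translation invariant and so locally free. Thus its fiber $E$ at the origin is isomorphic to that of $\cG_n\otimes\cL_5^n$ as a graded $GL(3)$-module. Using charts, we see that $\cE_{(n)}$ is a vector bundle for every $X$. The same holds in smooth families, where the local model is the product of $\C^3$ with the base.

\'Etale coordinates centered at $x\in X$ identify the fiber of $\cE_{(n)}$ at $x$ with $E$. A change of coordinates $h$ acts by some $\rho(h)\in GL(E)$. Suppose that the differential of $h$ at the origin is the identity. Deformation to the normal cone of $x$ gives a family of coordinate changes $h_s(y)=s^{-1}h(sy)$ over $s\in\C$, with $h_0=\mathrm{id}$. By naturality in families,
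$$
\rho(s)^{-1}\rho(h)\rho(s)=\rho(h_s)\to1\,,\qquad s\to0\,.
$$
So $\rho(h)$ preserves the filtration of $E$ by the weights of the center of $GL(3)$, and acts trivially on the associated graded. This filtration therefore defines a natural filtration of $\cE_{(n)}$. Coordinate changes act on its associated graded through their Jacobian matrices, as required.
\end{proof}

\subsubsection{}
Now let $\lambda$ have $k$ parts. Apply Lemmas \ref{l_local} and \ref{l_N}(a) to the map $X\sqcup\dots\sqcup X\to X$. We get an \'etale map
$$
\big(\textstyle\prod_iS^{\lambda_i}X\big)^\circ\to S^nX
$$
from the locus of disjoint cycles, over which $\bbO_n$ is locally the external product of the $\bbO_{\lambda_i}$. The preimage of the cycles of type $\lambda$ is the product of the small diagonals. The K\"unneth formula, in charts for the factors, applies to the spectral sequence \eqref{ss} and to sections with support. It identifies the pullback of $\cE_\lambda$ with
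$$
\cE_{(\lambda_1)}\boxtimes\dots\boxtimes\cE_{(\lambda_k)}\,.
$$
This identification is induced by the one for $E_2^\circ$. It is $\Aut\lambda$-equivariant with the usual sign rule, because the graded line $\det\cV^{-1}[-n]$ takes direct sums to tensor products compatibly with permutations.

We filter the external product by the sum of the filtrations of Lemma \ref{l_natural}, and descend. By \eqref{grR}, the result is a filtration of $\cR_\lambda$ with associated graded $j_k^*\cG_\lambda$.

By \eqref{depth}, $R^1j_{k*}$ vanishes on each graded piece, and hence on each step of this filtration. So $j_{k*}\cR_\lambda$ is filtered with associated graded $j_{k*}j_k^*\cG_\lambda=\cG_\lambda$. Together with \eqref{Fk}, this proves Theorem \ref{t_X}.

\section{A nonzero differential}

\subsection{The example}

\subsubsection{}
Let $X=(\bP^1)^3$ with the action of $G=SL(2)^3$, and take $\cL_4=\cL_5=\cO(-1,-1,-1)$. Then $\cD$ is trivial and $\cN=\cK_\vir^{1/2}$.

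The cohomology of $\cG_1$ lies in degree $1$, so its symmetric square lies in degree $2$. For $\cG_2=(\cB\otimes\cK_X)\oplus\cB[-2]$, we find
\begin{equation}\label{H1}
H^1(X,\cG_2)=H^3(X,\cK_X^2)\oplus H^0(X,\cO_X)\,.
\end{equation}
The first summand is an irreducible $G$-module of dimension $27$, and the second is trivial. Thus \eqref{lift} predicts $\dim H^1(\bbO_2)=28$.

\begin{Theorem}\label{t_no}
In this example $\dim H^1(\bbO_2)\le27$. In particular, \eqref{lift} is false.
\end{Theorem}

\subsubsection{}\label{s_gamma}
By Corollary \ref{c_X}(a), the $G$-module $H^1(\bbO_2)$ is a subquotient of \eqref{H1}. So it suffices to show that it has no invariants.

Suppose that $\gamma\ne0$ is invariant. Its leading term in the spectral sequence must be a constant section of $\cO_X[-1]\subset\cG_2$. Hence $\gamma$ restricts to a nonzero class
$$
\gamma\in H^1\big(\bH_2(\C^3),\bbO_2\big)
$$
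supported on the small diagonal. This class is invariant under the maximal torus. It is also annihilated by the element $x_1^2\,\partial/\partial x_1$ of the Lie algebra of $G$. We will show that no such class exists.

\subsection{Two points in $\C^3$}

\subsubsection{}
We use the model of Section \ref{s_ADHM}, in which now $\cN=\kappa\det\cV^{-1}$. Let $\xi_i$, $\eta_i$, and $u$ be the scalar parts of $\sX_i$, $\sY_i$, and $\sU$. The variables $\xi_i,\eta_i$ are closed and do not occur on the right sides of \eqref{diff}. Therefore
$$
\Hd(\bbO_2)=\C[\xi,\eta]\otimes\Hd(\bbO')\,,
$$
where $\bbO'$ is the same complex on the traceless locus $\Mt'\subset\Mt$.

The critical locus in $\Mt'$ is the total space $W$ of $\cO_{\bP^2}(-2)$. It is nonsingular, so $\phi$ is a Morse--Bott function, and $\cK_W=\kappa^{-1}\det\cV^{-1}$. The cohomology sheaves of $\bbO'$ are therefore
$$
\cH^{p-1}(\bbO')=\Lambda^{3-p}(\kappa^{-1}T_W)\otimes\kappa^2\cK_W=\kappa^{p-1}\,\Omega_W^p\,.
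$$

\subsubsection{}
The sheaf $\Omega^p_W$, pushed to $\bP^2$, is filtered with pieces $\Omega^p_{\bP^2}(2k)$ for $k\ge0$ and $\Omega^{p-1}_{\bP^2}(2k)$ for $k\ge1$. By Bott's formula, the higher cohomology of the $\Omega_W^p$ is spanned by
$$
c=c_1(\cV)\in H^1(\Omega^1_W)\,,\qquad c^2\in H^2(\Omega^2_W)\,.
$$
These define classes $c\in H^1(\bbO')$ and $c^2\in H^3(\bbO')$, of weights $1$ and $\kappa$. The modules $H^0(\Omega_W^p)$ are torsion free. So $c$ and $c^2$ generate, over $\C[\xi,\eta]$, the part of $\Hd(\bbO_2)$ supported on the small diagonal. This part has rank $16$ over $\C[\xi]$ by Theorem \ref{t_C3}, so both classes are nonzero.

In degree $1$, it is generated over $\C[\xi]$ by $c$ and the classes $\eta_j\eta_kc^2$. If $t_1,t_2,t_3$ are the torus weights of $\C^3$, then $\xi_i$ and $\eta_j\eta_kc^2$ both have weight $t_i^{-1}$. Since $\gamma$ is torus invariant, we may assume that
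$$
\gamma=c\,.
$$

\begin{Lemma}\label{l_du}
We have $\partial c/\partial u=\pm c^2\ne0$ in $\Hd(\bbO')$.
\end{Lemma}

\begin{proof}
The derivation $\partial/\partial u$ is linear over $\cO_{\Mt'}$. It sends a generator $\tr(a\sU)$ to $\tr a$ and kills the other generators. So it is the contraction with the morphism
$$
T_{\Mt'}\to\End\cV[1]\xrightarrow{\ \tr\ }\cO[1]
$$
given by the Atiyah sequence \eqref{Atiyah} for $\Mt'$. This morphism is $\pm c_1(\cV)\in H^1(\Mt',\Omega^1)$. Contraction with a $1$-form acts on the cohomology sheaves $\Omega^p_W$ as the wedge product with its restriction to $W$. Hence $\partial/\partial u$ acts on $H^q(\Omega^p_W)$ as the cup product with $\pm c$.
\end{proof}

\subsection{Proof of Theorem \ref{t_no}}

\subsubsection{}
We need the action of $x_1^2\,\partial/\partial x_1$ on the derived Hilbert scheme. Write $\bbX=\psi_1P+\bbX'$, where $P$ and $\bbX'$ do not contain $\psi_1$. Explicitly,
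$$
P=\sX_1+\sY_2\psi_3-\sY_3\psi_2+\sU\psi_2\psi_3\,.
$$
Define a $GL(2)$-invariant derivation $\delta$ of the variables $\sX_i,\sY_i,\sU,v,w$ by
$$
\delta\bbX=\psi_1P^2\,,\qquad\delta v=\sX_1v\,,\qquad\delta w=w\sX_1\,.
$$
In particular,
\begin{equation}\label{dU}
\delta\sU=\sX_1\sU+\sU\sX_1-\sY_2\sY_3+\sY_3\sY_2\,.
\end{equation}

\begin{Lemma}\label{l_delta}
The derivation $\delta$ commutes with $d$. Up to sign, it represents the vector field on $\bH_2(\C^3)$ induced by $x_1^2\,\partial/\partial x_1$.
\end{Lemma}

\begin{proof}
Let $\partial=\partial/\partial\psi_1$, and let $\epsilon$ be the projector onto the summand $\cO$ of $\bbI$. On the other summand, the operator $D_0=d+\bbX-\sum x_i\psi_i$ satisfies $D_0^2=-\bv\bw$ and $[D_0,\partial]=P-x_1$. Hence $[D_0,P]=\partial\bv\bw-\bv\bw\partial$. From this we compute
\begin{align*}
[D,(P+x_1)\psi_1\partial]&=-\psi_1(P^2-x_1^2)-\bv\bw\partial-(\sX_1+x_1)\bv\,,\\
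[D,\bw\partial]&=\bv\bw\partial-\bw(\sX_1-x_1)\,,\\
[D,x_1\epsilon]&=x_1\bv-x_1\bw\,.
\end{align*}
Put $h=(P+x_1)\psi_1\partial+\bw\partial+x_1\epsilon$ and $\Theta=D-d$. Adding the three lines gives
\begin{equation}\label{homotopy}
\Big(\delta+x_1^2\frac{\partial}{\partial x_1}\Big)\Theta=-[D,h]\,.
\end{equation}
In particular, the left side commutes with $D$. Comparing this with the derivative of the equation $d\Theta+\Theta^2=0$ gives $[\delta,d]\,\Theta=0$. All variables occur among the entries of $\Theta$, so $[\delta,d]=0$.

Equation \eqref{homotopy} says that the Kodaira--Spencer classes of the two vector fields in $\mathrm{Ext}^1(\bbI,\bbI)$ are opposite. By \eqref{tangent}, a vector field is determined by this class.
\end{proof}

\subsubsection{}
The derivation $\delta$ acts on sections of $\cN$, viewed as semi-invariant functions of the matrix variables. The equivariant structure of $\cN$ gives another lift of the same vector field. Two lifts of a vector field to a line bundle differ by a function. So the invariance of $\gamma=c$ means that
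\begin{equation}\label{inv}
(\delta+f)\,c=0\qquad\text{for some }f\in H^0\big(\bH_2(\C^3),\cO\big)\,.
\end{equation}
We take the coefficient of $\eta_2\eta_3$ in this equation.

The coefficient of $\eta_2\eta_3$ in $f$ lies in the second hypercohomology group of the Koszul algebra on $\Mt'$, tensored with $\C[\xi]$. That group is built from the groups $H^{2+j}(W,\Lambda^jT_W)$, $j\ge0$. They all vanish, since $H^2(W,\cO_W)=0$ and $W$ is affine over $\bP^2$. Thus $fc$ does not contribute.

Among the formulas for $\delta$, the product $\eta_2\eta_3$ appears only in \eqref{dU}, which gives
$$
\delta u=-2\eta_2\eta_3+\cdots\,.
$$
So \eqref{inv} implies $\partial c/\partial u=0$, contrary to Lemma \ref{l_du}. The class $\gamma$ of Section \ref{s_gamma} does not exist, and Theorem \ref{t_no} is proven.

\end{document}
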